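\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\reta}{\overline{\eta}}
\newcommand{\Ah}{\widehat A}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Kerv}{\operatorname{Kerv}}

\title{Eta Invariant and Quadratic Refinement:\\ the Kervaire Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Kervaire quadratic form of a framed manifold of dimension $4k+2$ is given, on all integral classes, by eta invariants of Dirac operators. For a class coming from a $K^1$ representative $g$ the formula is explicit: it combines the Dai-Zhang eta invariants of $g$ and of its exterior square. The Kervaire invariant is then a Gauss sum of eta invariants, unless the form is nonzero on a torsion class. In dimension six we prove that this exception is unavoidable. More generally, we construct quadratic functions of the kind introduced by Hopkins and Singer, for all spin$^c$ manifolds and all differential characters, as eta invariants in dimension $4n-1$ and from determinant line bundles in dimension $4n-2$.
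\end{abstract}

\section{Introduction}

The $\eta$-invariant of Atiyah-Patodi-Singer \cite{aps1} measures the spectral asymmetry of a Dirac operator in odd dimensions. One of its first applications \cite{aps2} was an intrinsic formula for the Adams $e$-invariant of a framed manifold, as an eta invariant corrected by a Chern-Simons integral. On an even dimensional manifold $X$ the corresponding invariant $\reta(X,g)$ depends on a $K^1$ representative $g:X\to U(N)$. It was introduced by Dai and Zhang \cite{dz1}, who later proved \cite{dz2} that
\[ \tau(g)=e^{2\pi i\reta(X,g)} \]
is the holonomy of the inverse determinant line bundle along the path $D_X+s\,c(g^{-1}dg)$, $0\le s\le 1$. The purpose of this paper is to show that this invariant computes the Kervaire invariant.

Let $X$ be a closed, stably framed manifold of dimension $2m$, with $m$ odd. Recall from \cite{k,br,b} that the reduced framed bordism group $\widetilde\Omega^{\rm fr}_{2m}(K(\Z/2,m))$ is $\Z/2$. The class of $(X,x)$ in this group defines the Kervaire form $q:H^m(X;\Z/2)\to\Z/2$, which satisfies
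\begin{equation}\label{q}
q(x+y)=q(x)+q(y)+x\cdot y .
\end{equation}
The Kervaire invariant $\Kerv(X)$ is the Arf invariant of $q$. For an integral class, $q$ is evaluated on the mod $2$ reduction.

When $X$ is a surface, Atiyah \cite{a} identified $q$ with a mod $2$ index. Hopkins and Singer \cite{hs} extended the surrounding geometry to higher dimensions. To a differential cocycle of degree $2n$ they attach an integer in dimension $4n$, an element of $\R/\Z$ in dimension $4n-1$, and a line in dimension $4n-2$, each depending quadratically on the cocycle. Their construction is homotopy theoretic, and they remark that ``it doesn't seem possible to construct quadratic functions in higher dimensions using index theory alone''. The integer was recently shown to be an index by Han, Huang and Zhang. We recall the part of their result that we need. Put $T=\prod_p p^{\lfloor n/(p-1)\rfloor}$, the product being over all primes, and write $\Td=e^{c/2}\Ah$ for the index class of a spin$^c$ structure.

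\begin{theo}[{\cite[Theorem 1.2]{hhz}}]\label{hhz}
For every finite complex $Z$ of dimension at most $4n$ and every $z\in H^{2n}(Z;\Z)$ there is a class $B(z)\in\widetilde K^0(Z)$ with $\ch B(z)=\frac12(Tz+z^2)$. The component of degree $2n$ of $T\cdot\Td$ is the rational image of an integral lift of the Wu class $v_{2n}$.
\end{theo}

We treat the two remaining dimensions, where the Kervaire form appears. Our first result is an explicit formula, which does not use Theorem \ref{hhz}. Give $X$ a Riemannian metric and the spin structure of the framing. Let $\alpha$ be the Chern-Simons form of $\Ah$ between the flat connection of the framing and the Levi-Civita connection, so that $d\alpha=\Ah-1$. Write
\[ \ch(g)=\sum_{j\ge1}\ch_j(g),\qquad \ch_j(g)=\frac{(j-1)!}{(2j-1)!}\,\frac{\tr (g^{-1}dg)^{2j-1}}{(2\pi i)^j}, \]
and define an element of $\R/\Z$ by
\begin{equation}\label{rho}
\rho(g)=\reta(X,\Lambda^2g)+(2^m-N)\,\reta(X,g)-\sum_{j=1}^m(2^m-2^{j-1})\int_X\alpha\wedge\ch_j(g).
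\end{equation}
We say that $g$ has \emph{leading class} $x\in H^m(X;\Z)$ if it is stably null-homotopic on the $(m-1)$-skeleton and $x$ is the primary obstruction to extending such a null-homotopy.

\begin{theo}\label{main}
Let $X$ be a closed framed manifold of dimension $2m$, with $m$ odd. If $g$ has leading class $x$, then $\rho(g)=\frac12q(x)$ in $\R/\Z$.
\end{theo}

For a suitable metric the local term vanishes, and the theorem becomes
\[ (-1)^{q(x)}=\tau(\Lambda^2g)\,\tau(g)^{2^m-N}. \]
When the homology of $X$ has no $2$-torsion, it gives the Kervaire invariant as a Gauss sum,
\begin{equation}\label{gauss}
(-1)^{\Kerv(X)}=2^{-b/2}\sum_{I\subset\{1,\dots,b\}}\exp\Big(2\pi i\,\rho\Big(\bigoplus_{k\in I}g_k\Big)\Big),
\end{equation}
where the leading classes of $g_1,\dots,g_b$ reduce to a basis of $H^m(X;\Z/2)$. This covers the $(m-1)$-connected manifolds on which Kervaire \cite{k} defined his invariant, and every framed bordism class contains such a manifold \cite{km}.

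Our second result needs no $K^1$ representative and no framing. On every closed spin$^c$ manifold of dimension $4n-1$ we construct, from an eta invariant, a quadratic refinement of the pairing of differential characters of degree $2n$ (Theorem \ref{kappa}). In dimension $4n-2$ it is the holonomy of a line bundle built from determinants (Corollary \ref{fam}). It yields the Kervaire form on all integral classes of all framed manifolds (Theorem \ref{all}), and the general form of (\ref{gauss}) (Theorem \ref{gs}).

\medskip\noindent{\bf Remark}. These quadratic functions govern the self-dual fields of physics. Index theoretic constructions were found there one dimension at a time: by Witten in dimensions six and ten \cite{w1,w2}, using $E_8$ bundles and a mod $2$ index, and by Hsieh, Tachikawa and Yonekura \cite{hty} in dimensions two, six and ten. Crowley and Goette \cite{cg} expressed the quadratic linking function of $2$-connected rational homology $7$-spheres by eta invariants. The tertiary invariant of Bunke and Naumann \cite{bn} is defined for all even dimensional framed manifolds, but requires a bounding manifold. Two classical ideas enter our proofs. The exterior square replaces half the cup square, as in Adams and Atiyah \cite{aa}, and the Kervaire form is recognized through a bordism group of order two, as in Brown \cite{b}.
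\medskip

Section 2 introduces $\rho$ and shows that it is quadratic. Theorem \ref{main} is proved in Section 3, and the general case is the subject of Section 4. The last section contains the obstruction in dimension six and an application to $15$-manifolds.

\section{A quadratic invariant of $\eta$ type}

In this section $m\ge1$ is arbitrary. Vector bundles carry Hermitian metrics and unitary connections, and a virtual bundle is a formal difference of such bundles. We regard $\reta=\frac12(\eta+\dim\ker)$ as an element of $\R/\Z$, additive in the twisting bundle. If $W$ is a compact even dimensional spin$^c$ manifold with product metric near the boundary, the index theorem of \cite{aps1} gives
\begin{equation}\label{aps}
\reta(D^E_{\partial W})=\int_W\Td\wedge\ch(E)\mod\Z .
\end{equation}
The connections need not be of product type, since the integral depends only on their boundary values.

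Let $Y$ be a closed odd dimensional spin manifold with an odd form $\alpha$ such that $d\alpha=\Ah-1$. Put
\[ \xi(Y,E)=\reta(D^E_Y)-\int_Y\alpha\wedge\ch(E). \]
If $Y=\partial W$, and $\alpha$ extends with the same property, then (\ref{aps}) and Stokes' theorem give
\begin{equation}\label{xi}
\xi(Y,E)=\int_W\ch(E)\mod\Z .
\end{equation}

For a bundle $E$ of rank $N$ consider the virtual bundle of rank zero
\[ \Phi(E)=\Lambda^2E-NE+\binom{N+1}{2}+2^m(E-N). \]
It represents $\lambda^2(E-N)+2^m(E-N)$. If $F$ has rank $N'$, then
\begin{equation}\label{sum}
\Phi(E\oplus F)=\Phi(E)+\Phi(F)+(E-N)\otimes(F-N')
\end{equation}
as virtual bundles with connection. Let $\ch_j(E)$ be the Chern character form of degree $2j$, and put $u=\ch(E)-N$. The identity of forms $\ch(\Lambda^2E)=\frac12\big(\ch(E)^2-\sum_{j\ge0}2^j\ch_j(E)\big)$ gives
\begin{equation}\label{chphi}
\ch\Phi(E)=\frac12u^2+\sum_{j\ge1}(2^m-2^{j-1})\ch_j(E).
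\end{equation}
The point of the coefficient $2^m$ is that the linear term vanishes in degree $2m+2$.

Now let $X$ be a closed framed manifold of dimension $2m$, and let $g:X\to U(N)$. Fix a nondecreasing smooth function $\phi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The connection $d+\phi(t)g^{-1}dg$ on the trivial bundle over $[0,1]\times X$ descends, on gluing the ends by $g$, to a bundle $E_g$ over $S^1\times X$. We use the product metric, the bounding spin structure on $S^1$, and the orientation with $dt$ first. By \cite[Proposition 5.1]{dz2},
\begin{equation}\label{dz}
\reta(X,g)=\reta\big(D^{E_g}_{S^1\times X}\big)\mod\Z .
\end{equation}
We take (\ref{dz}) as fixing the overall sign of $\reta(X,g)$. The spin structure on the circle is immaterial, because $D_X$ has index zero. For the trivial bundle the right side is zero.

Put $\omega=g^{-1}dg$. The curvature of $E_g$ is $d\phi\wedge\omega+(\phi^2-\phi)\omega^2$, and $\tr\omega^{2j}=0$ for $j\geq1$. Hence
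\begin{equation}\label{cheg}
\ch_j(E_g)=-\,b_j(\phi)\,d\phi\wedge\ch_j(g),\qquad b_j(s)=\frac{(2j-1)!}{((j-1)!)^2}(s-s^2)^{j-1}.
\end{equation}
Note that $\int_0^1b_j=1$ and $b_j(s)=b_j(1-s)$. Also, $u$ is a multiple of $d\phi$, so $u^2=0$. Since $\Lambda^2E_g=E_{\Lambda^2g}$, formulas (\ref{chphi})--(\ref{cheg}) show that (\ref{rho}) can be written as
\[ \rho(g)=\xi\big(S^1\times X,\Phi(E_g)\big), \]
with $\alpha$ pulled back from $X$.

\begin{prop}\label{bord}
The number $\rho(g)$ depends only on the framed bordism class of $(X,g)$. It vanishes for constant $g$.
\end{prop}

\begin{proof}
Suppose that $X$ bounds a framed manifold $V$ over which $g$ extends. Extend the metric, and apply (\ref{xi}) on $S^1\times V$. There again $u^2=0$, so by (\ref{chphi}) the form $\ch\Phi(E_g)$ vanishes in the top degree $2m+2$. Thus $\rho(g)=0$. As $\rho$ is additive under disjoint union, it is a bordism invariant. For $g=1$ the virtual bundle $\Phi(E_g)$ is zero.
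\end{proof}

\begin{prop}\label{quad}
For $g:X\to U(N)$ and $h:X\to U(N')$, the number $\langle g,h\rangle=\int_X\ch(g)\wedge\ch(h)$ is an integer, and
\[ \rho(g\oplus h)=\rho(g)+\rho(h)+\tfrac12\langle g,h\rangle . \]
In particular $\rho$ is a well defined function on $K^1(X)$.
\end{prop}

\begin{proof}
Let $\pi_1,\pi_2:T^2\times X\to S^1\times X$ be the two projections, and put
\[ \Pi=(\pi_1^*E_g-N)\otimes(\pi_2^*E_h-N'). \]
This virtual bundle with connection is zero over the two coordinate circles of $T^2$. Over the diagonal it is $(E_g-N)\otimes(E_h-N')$. Write $s_i=\phi(t_i)$. By (\ref{cheg}), integration of $\ch\Pi$ over $X$ gives the $2$-form
\[ \theta=-\sum_{j+k=m+1}\Big(\int_X\ch_j(g)\wedge\ch_k(h)\Big)\,b_j(s_1)b_k(s_2)\,ds_1\wedge ds_2 . \]
Its integral over $T^2$ is $-\langle g,h\rangle$. This is the index of $D^\Pi$, since $\Ah-1$ is exact, and so it is an integer. The substitution $s_i\mapsto1-s_i$ shows that the integral of $\theta$ over the triangle $\{0\le t_2\le t_1\le1\}$ is $-\frac12\langle g,h\rangle$.

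Let $P$ be a pair of pants, with the spin structure inherited from $S^2$. Choose a smooth map $p:P\to T^2$ which takes the boundary circles to the diagonal and, with reversed orientations, to the two coordinate circles. As a chain, $p(P)$ differs from minus the triangle by a cycle. The Pontryagin forms of a surface vanish, so $d\alpha=\Ah-1$ holds on $P\times X$. Now (\ref{xi}) gives
\[ \xi\big(S^1\times X,(E_g-N)\otimes(E_h-N')\big)=\int_Pp^*\theta=\tfrac12\langle g,h\rangle\mod\Z , \]
and the formula follows from (\ref{sum}). Taking $h=1$ shows that $\rho$ is unchanged by stabilization. It is homotopy invariant by Proposition \ref{bord}.
\end{proof}

\section{A spectral interpretation of the Kervaire form, the explicit case}

From now on $m$ is odd. Let $Q$ be an $(m-1)$-connected $H$-space with
\[ \pi_m(Q)=\Z,\qquad\pi_{2m}(Q)=0, \]
and let $\iota\in H^m(Q;\Z)$ be its fundamental class. We have two examples in mind. One is $K(\Z,m)$. The other is the $(m-1)$-connected cover $U\langle m\rangle$ of the stable unitary group, which qualifies by Bott periodicity.

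\begin{lem}\label{two}
The group $\widetilde\Omega^{\rm fr}_{2m}(Q)=\pi^s_{2m}(Q)$ has order at most two.
\end{lem}

\begin{proof}
If $m=1$, the generator $S^1\to Q$ is $2$-connected, so $\pi_2^s(S^1)=\Z/2$ maps onto the group. Let $m\ge3$. The space $\Sigma Q$ is $m$-connected, so by Freudenthal's theorem $\pi_{2m+1}(\Sigma Q)\to\pi_{2m}^s(Q)$ is onto. The EHP sequence \cite[Chapter XII]{wh}
\[ 0=\pi_{2m}(Q)\longrightarrow\pi_{2m+1}(\Sigma Q)\stackrel{H}{\longrightarrow}\pi_{2m+1}(\Sigma Q\wedge Q)=\Z \]
embeds $\pi_{2m+1}(\Sigma Q)$ in $\Z$. Since $m+1$ is even, the Whitehead square of the generator $S^{m+1}\to\Sigma Q$ has Hopf invariant $\pm2$. It vanishes after suspension, and the lemma follows.
\end{proof}

Write $f_1,f_2:S^m\times S^m\to Q$ for the two projections followed by the generator of $\pi_m(Q)$.

\begin{lem}\label{rec}
Let $\nu:\Omega^{\rm fr}_{2m}(Q)\to\R/\Z$ be a homomorphism which vanishes on constant maps. Suppose that $\nu(f_1+f_2)\ne\nu(f_1)+\nu(f_2)$ for some framing of $S^m\times S^m$. Then $\nu(X,f)=\frac12q(f^*\iota)$ for all $(X,f)$.
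\end{lem}

\begin{proof}
Both sides are homomorphisms on $\widetilde\Omega^{\rm fr}_{2m}(Q)$. The left side is nonzero by hypothesis. The right side is nonzero by (\ref{q}), since $f_1^*\iota\cdot f_2^*\iota=\pm1$. A group of order at most two has at most one nonzero homomorphism to $\R/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To say that $g$ has leading class $x$ is to say that it lifts to a map $f:X\to U\langle m\rangle$ with $f^*\iota=x$. By Propositions \ref{bord} and \ref{quad}, $\rho$ defines a homomorphism on $\Omega^{\rm fr}_{2m}(U\langle m\rangle)$ which vanishes on constant maps. The odd Chern character of a generator of $\pi_m(U)$ has integral $\pm1$ over $S^m$. Hence $\langle f_1,f_2\rangle=\pm1$, and Proposition \ref{quad} gives
\[ \rho(f_1+f_2)-\rho(f_1)-\rho(f_2)=\tfrac12 . \]
Now apply Lemma \ref{rec}.
\end{proof}

The local term in (\ref{rho}) can always be removed by a choice of metric.

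\begin{coro}\label{hyp}
Every closed framed manifold $X$ of dimension $2m$ has an immersion in $\R^{2m+1}$ inducing its framing up to homotopy. For the induced metric, and any $g$ with leading class $x$,
\[ (-1)^{q(x)}=\tau(\Lambda^2g)\,\tau(g)^{2^m-N}. \]
\end{coro}

\begin{proof}
The stable framing comes from a trivialization of $TX\oplus\R$, so the immersion exists by Hirsch's theorem \cite{h}. The flat connection on $TX\oplus\R$ is $\nabla+A$. Here $\nabla$ is the sum of the Levi-Civita and trivial connections, and $A$ is off-diagonal. Let $R$ be the curvature of $\nabla$. Flatness gives $R=-A^2$ and $\nabla A=0$, so $\nabla+sA$ has the block diagonal curvature $(1-s^2)R$. Each term of the transgression form contains a factor $\tr(AR^k)$, which vanishes. Thus $\alpha=0$. The formula now follows from Theorem \ref{main} and the holonomy theorem \cite[Theorem 4.2]{dz2}.
\end{proof}

\section{The general case}

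An integral class need not be the leading class of a $K^1$ representative. To deal with all classes we pass to differential cohomology, where the framing can also be dispensed with.

Let $\widehat H^k$ denote the group of differential characters \cite{cs}, graded so that the curvature $R(\hat x)$ is a $k$-form. We recall the following facts.
\begin{itemize}
\item The characters with zero integral class are the $a(\omega)$, with $\omega$ a $(k-1)$-form. One has $R(a(\omega))=d\omega$, and $a(\omega)=0$ exactly when $\omega$ is closed with integral periods.
\item For a homotopy $F$ one has $F_1^*\hat x-F_0^*\hat x=a\big(\int_0^1F^*R(\hat x)\big)$.
\item The cup product satisfies $a(\omega)\cup\hat y=a(\omega\wedge R(\hat y))$, and in top degree $\int_{\partial W}\hat x=\int_WR(\hat x)$ mod $\Z$.
\end{itemize}

Fix $n\ge1$ and put $K=K(\Z,2n)$. Let $Z$ be a compact manifold with boundary which is homotopy equivalent to a finite $4n$-skeleton of $K$. The map $Z\to K$ is then $4n$-connected. Choose a character $\hat\iota\in\widehat H^{2n}(Z)$ refining the fundamental class. By Theorem \ref{hhz} we can choose a virtual bundle $B$ of rank zero over $Z$, and an odd form $\gamma$, with
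\[ \ch(B)+d\gamma=\tfrac12\big(TR(\hat\iota)+R(\hat\iota)^2\big). \]
These universal choices are made once and for all. The way we use them is modelled on the construction of differential Chern classes in \cite{bu}.

A \emph{presentation} of $\hat x\in\widehat H^{2n}(W)$ is a pair $(f,\omega)$, with $f:W\to Z$ smooth and $\hat x=f^*\hat\iota+a(\omega)$. Given a presentation, put
\[ \sigma=f^*\gamma+\tfrac T2\,\omega+\omega\wedge f^*R(\hat\iota)+\tfrac12\,\omega\wedge d\omega . \]
Then
\begin{equation}\label{sigma}
\ch(f^*B)+d\sigma=\tfrac12\big(TR(\hat x)+R(\hat x)^2\big).
\end{equation}

\begin{lem}\label{ext}
Let $W$ be compact of dimension at most $4n$, and let $\hat x\in\widehat H^{2n}(W)$. Then $\hat x$ has a presentation. Moreover, any presentation $(f,\omega)$ of $\hat x|_{\partial W}$ extends to a presentation of $\hat x$.
\end{lem}

\begin{proof}
The map $f$ extends to a map $W\to K$ classifying the integral class of $\hat x$. As $Z\to K$ is $4n$-connected, we may take this extension to be a smooth map $F_0:W\to Z$. Then $\hat x=F_0^*\hat\iota+a(\Omega_0)$ for some form $\Omega_0$, which proves the first statement.

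The form $\Omega_0|_{\partial W}-\omega$ is closed and represents an integral class $y$ of degree $2n-1$. There is a map $H:S^1\times\partial W\to K$, equal to $f$ on $\{0\}\times\partial W$, whose class has slant product $y$ with $[S^1]$. For dimension reasons it too may be taken to land in $Z$. Extend $H$ to a homotopy $F$ from $F_0$ to a map $F_1$, which again restricts to $f$. Then $\hat x=F_1^*\hat\iota+a(\Omega_1)$, where $\Omega_1=\Omega_0-\int_0^1F^*R(\hat\iota)$. Now $\Omega_1|_{\partial W}-\omega$ is exact, and we correct $\Omega_1$ by an exact form.
\end{proof}

Let $Y$ be a closed Riemannian spin$^c$ manifold of dimension $4n-1$, with a connection on the determinant line bundle of the spin$^c$ structure. For $\hat x\in\widehat H^{2n}(Y)$, choose a presentation and define
\begin{equation}\label{kdef}
\kappa(Y,\hat x)=\reta\big(D_Y^{f^*B}\big)+\int_Y\Td\wedge\sigma\ \in\ \R/\Z .
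\end{equation}
Let $\lambda$ be the component of degree $2n$ of the form $-T\cdot\Td$. By Theorem \ref{hhz} it represents an integral Wu class.

\begin{theo}\label{kappa}
The number $\kappa(Y,\hat x)$ does not depend on the presentation, and $\kappa(Y,0)=0$. If $Y=\partial W$ and all the data extend over $W$, then
\begin{equation}\label{kw}
\kappa(Y,\hat x)=\frac12\int_W\big(R(\hat x)^2-\lambda\wedge R(\hat x)\big)\mod\Z .
\end{equation}
On every $Y$, bounding or not,
\begin{equation}\label{kq}
\kappa(Y,\hat x+\hat y)=\kappa(Y,\hat x)+\kappa(Y,\hat y)+\int_Y\hat x\cup\hat y .
\end{equation}
\end{theo}

\begin{proof}
By Lemma \ref{ext}, any presentation on $Y=\partial W$ extends over $W$. Formula (\ref{kw}) then follows from (\ref{aps}), (\ref{sigma}) and Stokes' theorem.

Apply (\ref{kw}) to $[0,1]\times Y$, with all geometric data and $\hat x$ pulled back from $Y$, and with two given presentations at the ends. The integrand vanishes, so $\kappa$ is independent of the presentation. A constant map $f$ with $\omega=0$ shows that $\kappa(Y,0)=0$.

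Let $\delta$ be the difference of the two sides of (\ref{kq}). Suppose that $Y$ bounds a spin$^c$ manifold over which the integral classes of $\hat x$ and $\hat y$ extend. Then the characters extend as well, because forms do, and $\delta=0$ by (\ref{kw}). Hence $\delta$ is a homomorphism on $\Omega^{{\rm spin}^c}_{4n-1}(K\times K)$. It vanishes when $\hat x=0$ or $\hat y=0$. The inclusion $K\vee K\to K\times K$ is $(4n-1)$-connected, so such classes generate the bordism group. Thus $\delta=0$.
\end{proof}

Formulas (\ref{kw}) and (\ref{kq}) are the properties required of a quadratic function in dimension $4n-1$ by Hopkins and Singer. We turn to dimension $4n-2$.

Let $M\to S$ be a fibration with closed spin$^c$ fibers of dimension $4n-2$, equipped with the geometric data of \cite{bf}. Here $\Td$ and $\lambda$ refer to the vertical tangent bundle. For a loop $\ell$ in $S$, let $M_\ell$ be the induced fibration over the circle. We give the circle its bounding spin structure.

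\begin{coro}\label{fam}
For each $\hat x\in\widehat H^{2n}(M)$ there is a Hermitian line bundle with connection $\Theta(\hat x)\to S$, unique up to isomorphism, whose holonomy along any loop $\ell$ is the adiabatic limit of $e^{2\pi i\kappa(M_\ell,\hat x)}$. Its curvature is
\[ -\pi i\int_{M/S}\big(R(\hat x)^2-\lambda\wedge R(\hat x)\big). \]
If $\hat x$ has a presentation, as it does whenever $S$ is compact of dimension at most two, then $\Theta(\hat x)$ is the inverse determinant line bundle of the family $D^{f^*B}$. Its connection is the Bismut-Freed connection minus $2\pi i\big[\int_{M/S}\Td\wedge\sigma\big]_{(1)}$.
\end{coro}

\begin{proof}
Suppose first that there is a presentation. By \cite{bf}, the Bismut-Freed connection has curvature $-2\pi i\big[\int_{M/S}\Td\wedge\ch(f^*B)\big]_{(2)}$. Its holonomy is the adiabatic limit of the exponentiated eta invariant. In that limit the form $\Td$ of $M_\ell$ tends to the vertical one. The assertions now follow from (\ref{sigma}) and (\ref{kdef}).

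In general, Lemma \ref{ext} provides a presentation after pulling back to any compact curve or surface mapping to $S$. So the adiabatic limit exists for every loop, and by Theorem \ref{kappa} it does not depend on the presentation. On the boundary of an oriented surface it is given by the integral of the stated curvature. These data define a differential character of degree two on $S$, that is, a line bundle with connection up to isomorphism.
\end{proof}

We return to a closed framed manifold $X$ of dimension $2m$, with $m=2n-1$. Let $\hat t\in\widehat H^1(S^1)$ be the tautological character, with curvature $dt$. For $x\in H^m(X;\Z)$, choose a refinement $\hat x$ and put
\[ \nu(x)=\kappa(S^1\times X,\hat t\cup\hat x)-\frac T2\int_{S^1\times X}\alpha\wedge dt\wedge R(\hat x). \]
This is the eta invariant of a twisted Dirac operator on $S^1\times X$, plus the integral of a differential form.

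\begin{theo}\label{all}
For every closed framed manifold $X$ of dimension $2m$ and every $x\in H^m(X;\Z)$, one has $\nu(x)=\frac12q(x)$.
\end{theo}

\begin{proof}
Suppose that $(X,x)$ bounds a framed manifold $V$, and extend $\hat x$ over $V$. On $S^1\times V$ we have $(dt\wedge R(\hat x))^2=0$, and $\lambda$ is a component of $-T\,d\alpha$. So (\ref{kw}) and Stokes' theorem give $\nu(x)=0$. Hence $\nu$ is independent of $\hat x$ and of the metric, and is a homomorphism on $\Omega^{\rm fr}_{2m}(K(\Z,m))$. It vanishes when $x=0$.

The character $\hat t_1\cup\hat t_2$ on $T^2$ has curvature $dt_1\wedge dt_2$ and is trivial on the coordinate circles. Its value on the diagonal is therefore the area $\frac12$ of a triangle. That is, $\hat t\cup\hat t=a(\frac12dt)$. By (\ref{kq}),
\[ \nu(x+y)-\nu(x)-\nu(y)=\int_{S^1\times X}\hat t\cup\hat x\cup\hat t\cup\hat y=\tfrac12\,x\cdot y\mod\Z . \]
Now Lemma \ref{rec} applies with $Q=K(\Z,m)$.
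\end{proof}

Let $b=\dim H^m(X;\Z/2)$. Let $L\subset H^m(X;\Z/2)$ be the subspace of reductions of integral classes, and $L_0\subset L$ that of reductions of torsion classes. By Theorem \ref{all} we may regard $\nu$ as a function on $L$. We can now state the formula for the Kervaire invariant.

\begin{theo}\label{gs}
For every closed framed manifold $X$ of dimension $2m$, with $m$ odd,
\[ 2^{-b/2}\sum_{x\in L}e^{2\pi i\nu(x)}=\begin{cases}(-1)^{\Kerv(X)}&\text{if $q$ vanishes on $L_0$,}\\ 0&\text{otherwise.}\end{cases} \]
If $H_{2i}(X;\Z)$ has no $2$-torsion for $2i<m$, then the first case occurs. Moreover, every class in $H^m(X;\Z/2)$ is then the reduction of a leading class, and (\ref{gauss}) holds.
\end{theo}

\begin{proof}
By Poincar\'e duality, $L^\perp$ consists of the classes which vanish on $H_m(X;\Z)$. The universal coefficient theorem then gives $L^\perp=L_0$. In particular $|L||L_0|=2^b$, and $q(x+y)=q(x)+q(y)$ for $x\in L$ and $y\in L_0$.

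If $q$ is nonzero on $L_0$, the sum of $(-1)^q$ over each coset of $L_0$ in $L$ vanishes. Otherwise $q$ descends to a nondegenerate form on $L_0^\perp/L_0$, with the same Arf invariant. The sum over $L$ is then
\[ |L_0|\,|L/L_0|^{1/2}(-1)^{\Kerv(X)}=2^{b/2}(-1)^{\Kerv(X)}. \]

Under the last hypothesis, $H^p(X;\Z)\cong H_{2m-p}(X;\Z)$ has no $2$-torsion for even $p>m$. Taking $p=m+1$ gives $L=H^m(X;\Z/2)$, and so $L_0=0$. The obstructions to lifting a map $X\to K(\Z,m)$ to $U\langle m\rangle$ are the differentials in the Atiyah-Hirzebruch spectral sequence of connective $K$-theory. They take values in the columns with $p$ even and $p>m$. All differentials have torsion image. By induction on the page, these columns stay free of $2$-torsion and receive no nonzero differential after localization at $2$. Hence an odd multiple of each integral class is a leading class. Leading classes add under direct sum, so Theorem \ref{main} gives (\ref{gauss}).
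\end{proof}

\begin{rk}
Theorems \ref{main}, \ref{all} and \ref{gs} extend to a compact framed manifold $X$ whose boundary is a homology sphere. One uses classes in $H^m(X,\partial X)$ and maps $g$ equal to $1$ near $\partial X$, and takes the operators on the double $\partial([0,1]\times X)$. Indeed, $q$ is the restriction of the form of the double, and $X/\partial X$ satisfies Poincar\'e duality. This includes Kervaire's plumbing, so the value $-1$ occurs in every dimension $4k+2$.
\end{rk}

\begin{rk}
Give $X$ the metric of Corollary \ref{hyp}. Let $x_i$ be a basis of $H^m(X;\Z)$ modulo torsion, and let $J$ be the torus with coordinates $t_i$. Apply Corollary \ref{fam} to $\sum\hat t_i\cup\hat x_i$ on $J\times X$. The resulting line bundle on $J$ has constant curvature, given by the intersection form. By Theorem \ref{all}, its holonomy along the straight loop through $0$ in the class $x$ is $(-1)^{q(x)}$. These are the properties of the theta line bundle on the intermediate Jacobian in \cite{w1}.
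\end{rk}

\section{Final remarks}

When $q$ is nonzero on a torsion class, Theorem \ref{gs} does not determine the Kervaire invariant. In dimension six this happens exactly when a formula of the present type is impossible.

\begin{prop}\label{no}
Let $X$ be a closed framed $6$-manifold whose Gauss sum vanishes. Then $X$ has a second framing with the opposite Kervaire invariant and the same spin structure, whose Chern-Simons forms differ from those of the first by exact forms. An example is $SO(3)\times SO(3)$ with a left invariant framing taken on both factors.
\end{prop}

\begin{proof}
Choose a torsion class $y\in H^3(X;\Z)$ with $q(y)=1$. The map ${\rm Spin}\to K(\Z,3)$ is $7$-connected, so $y$ is classified by a map $X\to{\rm Spin}$. Twist the framing by this map. The spin structure is unchanged. The only Chern-Simons form is that of $p_1$, in degree three. It changes by a closed form representing a multiple of $y$, and this form is exact.

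By the change of framing formula \cite{b,jr}, the new Kervaire form is $q(x)+x\cdot y$. Here we use that the Wu class $v_4$ suspends to the generator of $H^3({\rm Spin};\Z/2)$. The new Arf invariant is $\Kerv(X)+q(y)$.

In the example, let $e_1,e_2$ be the generators of $H^1(X;\Z/2)$ coming from the two factors. The integral Bockstein $y$ of $e_1e_2$ reduces to $e_1^2e_2+e_1e_2^2$. Exchanging the factors takes the framed manifold to its negative, so $q(e_1^2e_2)=q(e_1e_2^2)$. By (\ref{q}), $q(y)=e_1^3e_2^3[X]=1$.
\end{proof}

The virtual bundle $\Phi(E)$ is also useful in odd dimensions. Let $Y$ be a $(4j-2)$-connected rational homology sphere of dimension $8j-1$, with $j=1$ or $2$, and take $m=4j-1$. There is a homotopy sphere $\Sigma$ such that $Y\#\Sigma$ bounds a $(4j-1)$-connected manifold $W$. Crowley's quadratic linking function \cite{c} is
\[ q_Y(z|_Y)=\tfrac12(z^2+\beta z)\mod\Z,\qquad z\in H^{4j}(W;\Z). \]
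Here $\beta$ is $p_1(W)/2$ or $p_2(W)/6$, up to a sign convention which replaces $z$ by $-z$. We take $\beta=-p_1/2$ and $\beta=-p_2/6$ respectively. By \cite[Theorem A]{c}, an isomorphism between the groups $H^{4j}$ of two such manifolds is induced by an almost diffeomorphism exactly when it preserves this function.

The Atiyah-Hirzebruch spectral sequence gives $\widetilde K^0(Y)\cong H^{4j}(Y;\Z)$. Let $E$ be a bundle of rank $N$ corresponding to a class $x$, and choose odd forms with $d\alpha=\Ah-1$ and $dv=u=\ch(E)-N$. The next result gives an intrinsic formula for $q_Y$ in dimension $15$, as \cite{cg} does in dimension $7$.

\begin{prop}
One has $q_Y(x)=\xi(Y,\Phi(E))-\frac12\int_Yv\wedge u$.
\end{prop}

\begin{proof}
Attach a handle to $W$ to undo the connected sum. This gives a manifold $W'\simeq W\vee S^{8j-1}$ whose boundary consists of $Y$ and a homotopy sphere. Choose $z$ restricting to $x$. After stabilization, which changes neither $\Phi(E)$ nor $u$, the bundle $E$ extends over $W'$ with $[u]=z$. We may take it trivial near the homotopy sphere, which then contributes nothing.

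By (\ref{aps}) and (\ref{chphi}), the right side of the formula is
\[ \Big(\int_{W'}(\Ah-1)\wedge\ch\Phi(E)-\int_Y\alpha\wedge\ch\Phi(E)\Big)+\frac12\Big(\int_{W'}u^2-\int_Yv\wedge u\Big). \]
Each bracket is the cup product of a relative class with an absolute class. On $W'$ the class of $\ch\Phi(E)$ is $(2^{4j-1}-2^{2j-1})z$, that is, $6z$ or $120z$. The component of $\Ah$ in degree $4j$ is $-p_1/24$ or $-p_2/1440$ respectively. The sum is therefore $\frac12(\beta z+z^2)$.
\end{proof}

\begin{rk}
The quadratic functor of \cite{hs} also carries a symmetry under $\hat x\mapsto\hat\lambda-\hat x$, for a differential Wu cocycle $\hat\lambda$. In dimension $4n-2$ it is an isomorphism of lines, and we have not constructed it analytically. It is through this symmetry that one expects to reach the classes of $H^m(X;\Z/2)$ outside $L$. By Proposition \ref{no}, any such formula has to use more of the framing than its spin structure and its Chern-Simons forms.
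\end{rk}

\end{document}
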